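# Resolving limits are front speeds: a short proof of Nasu's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasu proved that the four limits of onesided resolving directions of a subshift endomorphism are the endpoints of its unbounded intervals of onesided expansive directions. We give a short, elementary proof of the full theorem. The limits are the extreme speeds of the first and last difference between two points, and one minimization shows that each extreme speed is nonexpansive. The same viewpoint gives short proofs of Nasu's characterizations of resolving endomorphisms and of expansive components of $\mathbb Z^d$-actions. It also answers three of his questions.

## 1. The theorem

Let $(X,\sigma)$ be a subshift, with $(\sigma x)_j=x_{j+1}$. Let $\varphi:X\to X$ be continuous and commute with $\sigma$. Then $(\varphi x)_j$ is given by a local rule applied to $x_{[j-\mu,j+\nu]}$, for some $\mu,\nu\ge0$.

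**Degrees and limits** [N]. Let $I,k\ge0$, and let $x,y$ range over points of $X$ that agree on $(-\infty,0]$. The rule is

- *$I$ right-redundant* if $\varphi x$ and $\varphi y$ always agree at $I-\nu$;
- *$k$ right-mergible* if agreement of $\varphi x$ and $\varphi y$ on $[1-\nu,k+1-\nu]$ forces $x_1=y_1$.

Put $P_R(\varphi)=\sup I-\nu$ and $Q_R(\varphi)=\nu-\inf k$, over all such $I$ and $k$. By convention, $Q_R(\varphi)=\infty$ if $X$ is finite. The degrees $P_L,Q_L$ are the mirror images of these under $j\mapsto-j$. Define
$$p_R=\lim_n P_R(\varphi^n)/n,\qquad q_R=\lim_n Q_R(\varphi^n)/n,$$
and likewise $p_L,q_L$. Put $c_R=\max(-p_L,-q_R)$ and $c_L=\min(p_R,q_L)$.

**Expansive directions.** For $T=\mathbb Z$ or $T=\mathbb N_0=\{0,1,\dots\}$, a *$T$-orbit* is a sequence $(x^n)_{n\in T}$ with $\varphi x^n=x^{n+1}$. We view it as an array $(n,j)\mapsto x^n_j$. A direction $r\in\mathbb R$ is

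- *left-expansive* if $\mathbb Z$-orbits are determined by their entries on $\{j<rn\}$;
- *left-expansive on the upper side* if they are determined by their entries on $\{j<rn,\ n\le0\}$;
- *positively left-expansive* if $\mathbb N_0$-orbits are determined by their entries on $\{j<rn\}$;
- *expansive* (*positively expansive*) if $\mathbb Z$-orbits ($\mathbb N_0$-orbits) are determined by their entries on some strip $\{|j-rn|\le w\}$.

The right-hand versions use $j>rn$. These definitions are equivalent to Nasu's metric ones, because $\delta$-closeness means agreement on a window and the regions may be translated. Write $E_L,E_R,E$ for the sets of left-expansive, right-expansive and expansive directions.

**Theorem A** (Nasu [N, Theorem 11.8]).

1. *The directions that are left-expansive on the upper side form $(-\infty,p_R)$, the left-unbounded component of $E_L$. Those that are right-expansive on the upper side form $(-p_L,\infty)$, the right-unbounded component of $E_R$.*
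2. *The positively left-expansive directions form $(-q_R,\infty)$, and the positively right-expansive directions form $(-\infty,q_L)$. When nonempty, these are components of $E_L$ and $E_R$ respectively.*
3. *$p_R,-q_R\notin E_L$ and $-p_L,q_L\notin E_R$.*
4. *Each of $(c_R,\infty)$, $(-\infty,c_L)$ and $(-q_R,q_L)$ is empty or a component of $E$.*
5. *The positively expansive directions form $(-q_R,q_L)$.*

Nasu assumes that $\varphi$ is onto in the assertions about $\mathbb Z$-orbits. We will not need this.

**Previous work.** Nasu first treats rational directions through textile systems. That step uses induced resolving graph homomorphisms, finite-type approximations, recodings of powers, and results of [N08]. He then reaches real directions and the endpoints by sliding-parallelogram arguments modelled on Boyle and Lind [BL]. I know of no other proof of the whole theorem.

Parts of it have other proofs. Sablik [S] showed that the onesided positively expansive directions form open half-lines. Kůrka [K] showed that these are nonempty exactly for closing maps. Cyr, Franks and Kra [CFK, Theorem 4.4] proved, without textile systems, that the edges of the asymptotic light cone of an onto endomorphism are nonexpansive. Those edges are the two $p$-limits. The $q$-limits of a noninvertible map are not light-cone edges in general.

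**What is new.** Sections 2 and 3 prove Theorem A from compactness and Fekete's lemma. One argument, Proposition 3, handles all four limits, whether rational or irrational. It needs no graphs, recodings or parallelograms, and it does not use openness of $E_L$.

Sections 4 and 5 are not needed for Theorem A. They reprove Nasu's companion theorems on resolving endomorphisms and $\mathbb Z^d$-actions. Theorem B(2) answers questions left open in [N].

**Borrowed ideas.** Difference fronts are a familiar tool for cellular automata; see [GNT]. The compact set $K$ below is the space of calibrated asymptotic pairs used by Tamuz [T]. Sublinear deviation from the limiting slope is also used in [CFK]. Lemma 2 is an elementary case of Ekeland's penalization method [E]. Lemma 4 is a known fact, proved by a standard recentring argument; compare [BL] and [CFK, §2].

## 2. Degrees are displacements of a front

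Maps act coordinatewise on pairs $u=(x,y)\in X^2$. The *left front* of $u$ is
$$\ell(u)=\inf\{j:x_j\ne y_j\}\in\mathbb Z\cup\{\pm\infty\}.$$
Thus $\ell(\sigma u)=\ell(u)-1$ and $\ell(\varphi u)\ge\ell(u)-\nu$.

The set $K=\{u:\ell(u)=0\}$ is compact, and it is empty exactly when $X$ is finite. Indeed, if $X$ is finite then all points are periodic, so $K=\emptyset$. If $K=\emptyset$, compactness gives $m$ such that $x_{[-m,-1]}$ determines $x_0$. The number of words of each length is then bounded, so $X$ is finite.

Put
$$a_n=\inf_{u\in K}\ell(\varphi^nu),\qquad b_n=\sup_{u\in K}\ell(\varphi^nu).$$
Shifting a pair into $K$ gives
$$a_n\le\ell(\varphi^nu)-\ell(u)\le b_n\qquad\text{whenever }\ell(u)\text{ is finite}.\tag{1}$$

**Lemma 1.** *$P_R(\varphi^n)=a_n$ and $Q_R(\varphi^n)=-b_n$.*

*Proof.* We may take $n=1$. If $X$ is finite, all these quantities are $\infty$. Otherwise $b_1\ge a_1\ge-\nu$.

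By shift invariance, being $I$ right-redundant says that $\ell(u)\ge1$ implies $\ell(\varphi u)\ge I-\nu+1$. This means $I-\nu\le a_1$. Being $k$ right-mergible says that $\ell(u)=1$ implies $\ell(\varphi u)\le k+1-\nu$. This means $k-\nu\ge b_1$. ∎

By (1), the sequence $(a_n)$ is superadditive. If $b_1<\infty$, then $(b_n)$ is subadditive. If $b_1=\infty$, the nested compact sets $\{u\in K:\ell(\varphi u)\ge M\}$ have a common point. In that case $\varphi$ collapses a pair in $K$, and $b_n=\infty$ for all $n\ge1$.

By Fekete's lemma the limits therefore exist, and
$$a:=p_R=\sup_{n\ge1}\frac{a_n}n>-\infty,\qquad b:=-q_R=\inf_{n\ge1}\frac{b_n}n.$$
So $a$ and $b$ are the least and greatest asymptotic speeds of a left front.

## 3. Proof of Theorem A

**Lemma 2.** *Let $h_N:\{0,\dots,2N\}\to\mathbb R$ satisfy $\max|h_N|=o(N)$. Then there are integers $t_N$ with $|t_N-N|\le N/2$ such that*
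$$\liminf_{N\to\infty}\big(h_N(t_N+n)-h_N(t_N)\big)\ge0\qquad\text{for every }n\in\mathbb Z.$$

*Proof.* Put $\varepsilon_N=4(1+\max|h_N|)/N$, which tends to $0$. Let $t_N$ minimize $h_N(t)+\varepsilon_N|t-N|$. Comparison with $t=N$ gives $|t_N-N|\le N/2$. For $|n|\le N/2$, comparison with $t=t_N+n$ gives $h_N(t_N+n)-h_N(t_N)\ge-\varepsilon_N|n|$. ∎

**Proposition 3.** *If $r\in\{a,b\}$ is finite, there is a pair of $\mathbb Z$-orbits $(u^n)$ with $\ell(u^0)=0$ and $\ell(u^n)\ge rn$ for all $n\in\mathbb Z$.*

*Proof.* Let $(e_n)$ be the sequence $(a_n)$ or $(b_n)$ corresponding to $r$. Its terms are integers, and $e_n=rn+o(n)$.

Choose $u_N\in K$ with $\ell(\varphi^{2N}u_N)=e_{2N}$. Apply (1) to the first $n$ steps and to the last $2N-n$ steps. It shows that $\ell(\varphi^nu_N)$ lies between $e_n$ and $e_{2N}-e_{2N-n}$. Hence the function
$$h_N(n)=\ell(\varphi^nu_N)-rn\qquad(0\le n\le2N)$$
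satisfies $\max|h_N|\le2\max_{k\le2N}|e_k-rk|=o(N)$.

Take $t=t_N$ from Lemma 2, and move the front at time $t$ to the origin:
$$v_N^n=\sigma^{\ell(\varphi^tu_N)}\varphi^{t+n}u_N\qquad(|n|\le N/2).$$
Then $v_N^0\in K$, $\varphi v_N^n=v_N^{n+1}$, and
$$\ell(v_N^n)=rn+h_N(t+n)-h_N(t).$$
Along a subsequence, $v_N^n$ converges to some $u^n$ for every $n$. The limit is a pair of $\mathbb Z$-orbits with $u^0\in K$. If $j<rn$, Lemma 2 shows that the two points of $v_N^n$ agree at $j$ for all large $N$. So $\ell(u^n)\ge rn$. ∎

**Lemma 4.** *A direction is expansive if and only if it is both left- and right-expansive. The same holds for the positive versions.*

*Proof.* A strip lies in a translate of either half-plane, which gives "only if".

Conversely, let $T=\mathbb Z$ or $\mathbb N_0$, and write $s(n,j)=j-rn$. Suppose that for each $w\in\mathbb N_0$ two distinct $T$-orbits agree on $\{|s|\le w\}$. By symmetry, assume that for infinitely many $w$ they differ somewhere in $\{s>w\}$.

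Among those differences choose a site $z$ at which $s$ exceeds its infimum by less than $1$. Translate $z$ to the origin, discarding negative times if $T=\mathbb N_0$. The orbits now differ at the origin and agree on $\{-2w\le s\le-1\}$. A subsequential limit as $w\to\infty$ gives distinct orbits that agree on $\{s\le-1\}$. So $r$ is not (positively) left-expansive. ∎

*Proof of Theorem A.* A pair of orbits agrees at the sites $j<rn$ of row $n$ exactly when
$$\ell(u^n)\ge rn.\tag{2}$$

Suppose distinct $\mathbb Z$-orbits satisfy (2) for $n\le0$. They differ at some time $m\le0$, hence at all earlier times. By (1), $\ell(u^m)\ge r(m-n)+a_n$ for all $n\ge0$. Dividing by $n$ and letting $n\to\infty$ gives $r\ge a$.

Conversely, if $r\ge a$, the pair that Proposition 3 gives for $a$ satisfies (2) for $n\le0$. Thus $r$ is left-expansive on the upper side exactly when $r<a$. In particular $(-\infty,a)\subset E_L$.

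Next suppose a pair of orbits differs at time $m$ and satisfies (2) for $n\ge m$. By (1), $r(m+n)\le\ell(u^m)+b_n$ for all $n\ge0$, so $r\le b$. Hence every $r>b$ is positively left-expansive and lies in $E_L$.

Conversely, let $r\le b$. If $b$ is finite, the pair that Proposition 3 gives for $b$ satisfies (2) for $n\ge0$. If $b=\infty$, a pair in $K$ collapsed by $\varphi$ does so. Thus $r$ is positively left-expansive exactly when $r>b$.

Proposition 3 also shows that $a,b\notin E_L$. So the intervals $(-\infty,a)$ and $(b,\infty)$, when nonempty, are components of $E_L$. This proves the left-expansive half of parts 1–3. The reflection $j\mapsto-j$ exchanges left and right and negates directions, which gives the other half.

Part 5 follows from part 2 and Lemma 4. Finally, each interval in part 4 is the intersection of a component of $E_L$ with a component of $E_R$. Since $E=E_L\cap E_R$ by Lemma 4, it is empty or a component of $E$. ∎

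## 4. Resolving endomorphisms

For a finite directed graph $G$, let $X_G$ be its edge shift. A graph homomorphism is *weakly right-resolving* if it is injective on the edges leaving each vertex. It is *weakly left-resolving* if it is injective on the edges entering each vertex.

A *presentation* of $\varphi$ consists of homomorphisms $p,q:\Gamma\to G$ and a subshift $Z\subset X_\Gamma$, such that $p$ maps $Z$ bijectively onto $X\subset X_G$ and $q=\varphi p$ on $Z$. This is Nasu's onesided 1-1 half-textile-subsystem, described by its set $Z$ of first rows.

Let $\rho(u)=\sup\{j:x_j\ne y_j\}$ be the *right front*. We pair four properties of presentations with four inequalities.

| Name | Property of the presentation | Inequality |
|---|---|---|
| $p$-R | $p$ weakly right-resolving | $\ell(\varphi u)\ge\ell(u)$ |
| $q$-R | $q$ weakly right-resolving | $\ell(\varphi u)\le\ell(u)$ |
| $p$-L | $p$ weakly left-resolving | $\rho(\varphi u)\le\rho(u)$ |
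| $q$-L | $q$ weakly left-resolving | $\rho(\varphi u)\ge\rho(u)$ |

Let $S$ be a set of these names. The map $\varphi$ is *weakly $S$* if a single presentation has all the properties in $S$. It is *essentially weakly $S$* if it is conjugate to a weakly $S$ endomorphism.

Nasu's ten resolving terms are the sets of size one and two. For example, LR is {$p$-L, $q$-R}, RL is {$p$-R, $q$-L}, and $q$-biresolving is {$q$-L, $q$-R}.

We say that $\varphi$ *obeys $S$* if each inequality in $S$ holds whenever the relevant front of $u$ is finite.

**Lemma 5.** *If $\varphi$ is weakly $S$, then it obeys $S$. If it obeys $S$, then all its sufficiently high block presentations are weakly $S$.*

*Proof.* We treat $p$-R and $q$-R. The other two are symmetric and use the same graphs.

Let $\ell(u)$ be finite and put $z=p^{-1}u$, so that $\ell(z)$ is finite too. Both $\ell(pz)$ and $\ell(qz)$ are at least $\ell(z)$. Equality holds for a weakly right-resolving map, since the first differing edges of $z$ leave the same vertex. As $pz=u$ and $qz=\varphi u$, the inequalities follow.

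Conversely, the $p$-R inequality says that $x_{(-\infty,0]}$ determines $(\varphi x)_0$. The $q$-R inequality says that $x_{(-\infty,-1]}$ and $(\varphi x)_{(-\infty,0]}$ determine $x_0$. By compactness, the coordinates $\ge-m$ suffice for all large $m$.

Let $W$ be the subshift of sequences $(x_j,(\varphi x)_j)_j$ with $x\in X$. Let $\Gamma$ have the $m$-words of $W$ as vertices and its $(m+1)$-words as edges, each running from its prefix to its suffix. Define $G$ in the same way from $X$, and let $p,q$ be the two projections. With $Z=W^{[m+1]}$, this presents the higher block map $\varphi^{[m+1]}$. The two determination statements say precisely that $p$, respectively $q$, is weakly right-resolving. ∎

An endomorphism is said to have an expansiveness property if its direction $0$ has it.

**Theorem B.**

1. *Let $s,t\ge1$. If $\varphi^s$ is an essentially weakly $S$ endomorphism of $(X,\sigma^t)$, then $\varphi$ is an essentially weakly $S$ endomorphism of $(X,\sigma)$.*
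2. *Let $S_1\subset\{p\text{-R},q\text{-R}\}$ and $S_2\subset\{p\text{-L},q\text{-L}\}$. If $\varphi$ is essentially weakly $S_1$ and essentially weakly $S_2$, then it is essentially weakly $S_1\cup S_2$.*
3. *Let $\psi=\varphi^i\sigma^j$ with $i\ge1$. In each row of the table below, the conditions are equivalent.*

| $\psi$ is essentially weakly … | $\psi$ is … | Slope |
|---|---|---|
| $p$-R, and left-expansive | left-expansive on the upper side | $j/i<p_R$ |
| $q$-R, and left-expansive | positively left-expansive | $j/i>-q_R$ |
| $p$-L, and right-expansive | right-expansive on the upper side | $j/i>-p_L$ |
| $q$-L, and right-expansive | positively right-expansive | $j/i<q_L$ |
| LR, and expansive | as in rows 2 and 3 | $j/i>c_R$ |
| RL, and expansive | as in rows 1 and 4 | $j/i<c_L$ |
| $q$-biresolving, and expansive | positively expansive | $-q_R<j/i<q_L$ |

Part 1 is [N, Theorem 12.2]. Part 3, with the last paragraphs of this section, gives [N, Theorems 8.9, 8.10, 9.7, 9.10, 9.11]. Part 2 answers affirmatively the questions on LR, $p$-biresolving and $q$-biresolving maps asked after Propositions 6.19 and 10.6 of [N].

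*Proof.* Call a conjugacy $\theta$ of $(X,\sigma)$ onto a subshift a *coding*. Write $\ell_\theta(u)=\ell(\theta u)$ and $\rho_\theta(u)=\rho(\theta u)$. By Lemma 5, $\varphi$ is essentially weakly $S$ exactly when it obeys $S$ for the fronts of some coding. Conjugacies and their inverses are block maps, so changing the coding moves fronts by a bounded amount. In particular it preserves $a$ and $b$.

(1) Suppose $\varphi^s$ obeys $S$ for a coding $\theta$ of $(X,\sigma^t)$. Then $\eta(x)_j=\theta(\sigma^jx)_0$ defines a coding of $(X,\sigma)$, with
$$\ell_\eta(u)=\min_{0\le k<t}\big(k+t\,\ell_\theta(\sigma^ku)\big).$$
The same formula with $\max$ gives $\rho_\eta$. The inequalities hold term by term, so $\varphi^s$ obeys $S$ for $\eta$.

Now use Boyle's device [N, Theorem 8.1] of stacking iterates. Put $\zeta(x)_j=(\eta(\varphi^kx)_j)_{0\le k<s}$, so that
$$\ell_\zeta(u)=\min_{0\le k<s}\ell_\eta(\varphi^ku),$$
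and similarly for $\rho_\zeta$ with $\max$. Passing from $u$ to $\varphi u$ replaces the term $k=0$ by the term $k=s$. Hence $\varphi$ obeys $S$ for $\zeta$.

(2) Let $\varphi$ obey $S_1$ for $\eta$ and $S_2$ for $\zeta$. Let the integer $M$ bound the differences between their fronts. Put $\theta(x)_j=(\eta(x)_{j+M},\zeta(x)_j)$. Then
$$\ell_\theta=\min(\ell_\eta-M,\ell_\zeta)=\ell_\eta-M,\qquad \rho_\theta=\max(\rho_\eta-M,\rho_\zeta)=\rho_\zeta.$$
So $\varphi$ obeys $S_1\cup S_2$ for $\theta$.

(3) We have $a(\psi)=ia-j$ and $b(\psi)=ib-j$, and similarly for right fronts. The last two columns therefore agree by Theorem A.

If $\psi$ is essentially weakly $p$-R, then $a_1(\psi)\ge0$ in some coding, so $a(\psi)\ge0$. If $\psi$ is also left-expansive, Theorem A(3) gives $a(\psi)\ne0$.

Conversely, if $a(\psi)>0$, then $\psi$ is left-expansive and $a_s(\psi)\ge0$ for some $s\ge1$. Thus $\psi^s$ obeys $p$-R, and part 1 applies. This proves row 1.

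Row 2 is the same argument with $-b$ in place of $a$. Rows 3 and 4 follow by reflection. The remaining rows follow from the first four by part 2 and Lemma 4. ∎

**Removing "weakly".** Nasu's non-weak notions require in addition that $Z=X_\Gamma$, that $X=X_G$, and that the resolving maps be bijective on the edges leaving (or entering) each vertex. Suppose $X$ is of finite type and $\varphi$ is onto. For large $m$, the construction in Lemma 5 gives the two equalities.

A weakly right-resolving $h:\Gamma\to G$ that induces a bijection $X_\Gamma\to X_G$ has the third property as well. Given a vertex $v$ and an edge $e$ leaving $h(v)$, choose $z\in X_\Gamma$ with $z_0$ leaving $v$. Choose $y\in X_G$ with $y_0=e$ that agrees with $hz$ at negative coordinates. Then $h^{-1}y$ agrees with $z$ far to the left, and hence, by the resolving property, at all negative coordinates. Its edge at $0$ leaves $v$ and maps to $e$.

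This applies to $p$, and also to $q$ when $\varphi$ is injective. If instead $X$ is irreducible, then $\Gamma$ and $G$ are irreducible with equal spectral radii. Any weakly right-resolving homomorphism between such graphs is bijective on the edges leaving each vertex [LM, §8.2].

So, as in [N], "weakly" may be dropped for onto endomorphisms of shifts of finite type: always for the $p$-terms, and for all terms if $\varphi$ is injective or $X$ is irreducible.

## 5. $\mathbb Z^d$-actions

Let $\alpha$ be a $\mathbb Z^d$-action on an infinite zero-dimensional compact metric space $X$. Suppose $\sigma=\alpha^k$ is expansive for some $k\in\mathbb Z^d$. We may then regard $(X,\sigma)$ as a subshift.

Following [BL], a set $F\subset\mathbb R^d$ is *expansive* if there are $\delta,R>0$ with this property: if $\alpha^wx$ and $\alpha^wy$ are $\delta$-close for every lattice point $w$ within distance $R$ of $F$, then $x=y$.

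Let $\mathcal E,\mathcal E_L,\mathcal E_R$ be the sets of $v\ne0$ for which, respectively, $\mathbb Rv$, $\mathbb Rv-\mathbb R_{\ge0}k$ and $\mathbb Rv+\mathbb R_{\ge0}k$ are expansive. Let $\mathcal C,\mathcal C_L,\mathcal C_R$ be their components containing $k$.

**Theorem C** ([N, Theorems 11.18 and 11.24]). *Let $m\in\mathbb Z^d$ and $\varphi=\alpha^m$. Then*

- *$m\in\mathcal C_L$ if and only if $\varphi$ is essentially weakly $q$-R and left-expansive;*
- *$m\in\mathcal C_R$ if and only if $\varphi$ is essentially weakly $p$-L and right-expansive;*
- *$m\in\mathcal C$ if and only if $\varphi$ is essentially weakly LR and expansive.*

*Proof.* By Theorem B(3), the three conditions on $\varphi$ mean $q_R>0$, $p_L>0$, and both.

*Sufficiency.* If $q_R>0$, Theorem A shows that every $r\ge0$ is left-expansive for $\varphi$. Since
$$nm+jk=n(m+rk)-(rn-j)k,$$
the set $\mathbb R(m+rk)-\mathbb R_{\ge0}k$ is expansive. The ray $-\mathbb R_{\ge0}k$ alone is not expansive, because $K\ne\emptyset$. So $m+rk\ne0$, and $m+rk\in\mathcal E_L$. After rescaling, the segment from $m$ to $k$ lies in $\mathcal E_L$, so $m\in\mathcal C_L$. The same argument works for $\mathcal C_R$ and $\mathcal C$, using the other half-plane or a strip.

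*Necessity.* The generators of $\alpha$ and their inverses are block maps. So there is $D$ such that $|\ell(\alpha^wu)-\ell(u)|\le D\|w\|_\infty$ whenever $\ell(u)$ is finite.

For $v\in\mathbb R^d$ put $g_n=\alpha^{\lfloor nv\rfloor}$, rounding coordinatewise, and put $e_n=\max_{u\in K}\ell(g_nu)$. Then
$$|\ell(g_{t+n}u)-\ell(g_ng_tu)|\le D\qquad(u\in K,\ t,n\in\mathbb Z).\tag{3}$$
Thus $e_n+D$ is subadditive, and $\beta(v)=\lim e_n/n$ exists. The function $\beta$ is finite and $D$-Lipschitz, with $\beta(m)=-q_R(\alpha^m)$ and $\beta(k)=-1$.

We claim that $\beta(v)=0$ implies $v\notin\mathcal E_L$. As in Proposition 3, choose $u_N\in K$ attaining $e_{2N}$, and put $h_N(n)=\ell(g_nu_N)$. By (3),
$$e_{2N}-e_{2N-n}-D\le h_N(n)\le e_n\qquad(0\le n\le 2N),$$
so $\max|h_N|=o(N)$. Take $t=t_N$ from Lemma 2, and let $u\in K$ be a limit point of $\sigma^{h_N(t)}g_tu_N$. Lemma 2 and (3) give $\ell(g_nu)\ge-D$ for all $n\in\mathbb Z$.

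Fix $R$. Every lattice point $w$ within distance $R$ of $\mathbb Rv-\mathbb R_{\ge0}k$ lies within a bounded distance of some $\lfloor nv\rfloor-jk$ with $j\ge0$. So $\ell(\alpha^wu)$ is bounded below over these $w$. Given $\delta$, all the pairs $\alpha^w\sigma^{-M}u$ are then $\delta$-close once $M$ is large. This proves the claim.

Since $\mathcal C_L$ is connected and contains $k$, we get $\beta<0$ on $\mathcal C_L$. Thus $m\in\mathcal C_L$ implies $q_R(\varphi)>0$.

Apply this with $-k$ and $-m$ in place of $k$ and $m$. It shows that $m\in\mathcal C_R$ implies $q_L(\varphi^{-1})>0$. Inverting $\varphi$ negates the displacements of fronts, so $q_L(\varphi^{-1})=p_L(\varphi)$ by Lemma 1. Finally, $\mathcal C\subset\mathcal C_L\cap\mathcal C_R$, which gives the third case. ∎

## References

[BL] M. Boyle and D. Lind, *Expansive subdynamics*, Trans. Amer. Math. Soc. 349 (1997), 55–102.

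[CFK] V. Cyr, J. Franks and B. Kra, *The spacetime of a shift endomorphism*, arXiv:1610.07923.

[E] I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.

[GNT] A. Gajardo, V. Nesme and G. Theyssier, *Pre-expansivity in cellular automata*, arXiv:1603.07215.

[K] P. Kůrka, *Topological dynamics of cellular automata*, in Encyclopedia of Complexity and Systems Science, Springer, 2009.

[LM] D. Lind and B. Marcus, *An Introduction to Symbolic Dynamics and Coding*, Cambridge University Press, 1995.

[N] M. Nasu, *The degrees of onesided resolvingness and the limits of onesided resolving directions for endomorphisms and automorphisms of the shift*, arXiv:1001.2157.

[N08] M. Nasu, *Textile systems and one-sided resolving automorphisms and endomorphisms of the shift*, Ergodic Theory Dynam. Systems 28 (2008), 167–209.

[S] M. Sablik, *Directional dynamics for cellular automata: a sensitivity to initial condition approach*, Theoret. Comput. Sci. 400 (2008), 1–18.

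[T] O. Tamuz, *Homomorphisms to $\mathbb R$ of automorphism groups of zero entropy shifts*, arXiv:2112.07094.
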